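\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Analyticity of sup-functionals of fractional Brownian motion]{Analyticity of sup-functionals of fractional Brownian motion in the Hurst parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

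\begin{abstract}
We prove that the expected supremum of fractional Brownian motion with drift, the Wills functional, the Piterbarg constants and the Pickands constant are real analytic functions of the Hurst parameter on the whole interval $(0,1)$. For all but the last of these, Bisewski, D\c{e}bicki and Rolski had established one derivative at $H=\frac12$. We also give a proof of the expansion of the Pickands constant around $H=\frac12$ predicted by Delorme, Rosso and Wiese. The main tool is a multiscale change of variables, which extends non-crossing probabilities to complex values of $H$ with bounds that do not depend on the discretization.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Many constants in the theory of Gaussian extremes and of Gaussian queues are expectations of functionals of the supremum of fractional Brownian motion, see e.g. \cite{DeM15,Pit96}. Their values are known essentially only when the process is a Brownian motion or a random straight line. It is therefore natural to ask how they depend on the Hurst parameter.

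Let $\{B_H(t):t\ge0\}$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, so that $\e B_H(s)B_H(t)=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. In the notation of \cite{BDR}, we study
\begin{equation}\label{def:MP}
\begin{split}
\mathscr M_H(T,a)&:=\e\sup_{t\in[0,T]}\big(B_H(t)-at\big),\\
\mathscr P_H(T,a)&:=\e\exp\Big\{\sup_{t\in[0,T]}\big(\sqrt2B_H(t)-at^{2H}\big)\Big\}.
\end{split}
\end{equation}
The following quantities are of this form or are derived from it:
\begin{itemize}
\item[(i)] the mean workload $\mathscr M_H(T,a)$ of a queue fed by fBm, transient for $T<\infty$ and stationary for $T=\infty$, $a>0$;
\item[(ii)] the \emph{Wills functional} $\mathscr H_H(T):=\mathscr P_H(T,1)$;
\item[(iii)] the \emph{Piterbarg constants} $\mathscr P_H(\infty,a)$, $a>1$;
\item[(iv)] the \emph{Pickands constant} $\mathscr H_H:=\lim_{T\to\infty}\mathscr H_H(T)/T$.
\end{itemize}

Much of the literature concerns bounds and simulation, see e.g. \cite{BDM21,DiY14,Har17,Sha96}. Using a formal path-integral perturbation theory, Delorme, Rosso and Wiese \cite{DRW} arrived at
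\begin{equation}\label{eq:DRW}
\mathscr H_H=1-2\gamma_{\rm E}(H-\tfrac12)+O\big((H-\tfrac12)^2\big),\qquad H\to\tfrac12,
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. The work closest to ours is that of Bisewski, D\c{e}bicki and Rolski \cite[Theorems 1 and 2]{BDR}. They proved that both functionals in \eqref{def:MP} are differentiable at $H=\frac12$ and expressed the derivatives as integrals. The derivative of $\mathscr M_H(T,a)$ at $\frac12$ was later evaluated explicitly in \cite{Bis}, and the endpoint $H=1$ was treated in \cite{BDR1}. These results do not cover the Pickands constant. In \cite[Remark 1]{BDR} the number $-2\gamma_{\rm E}$ is recovered by computer algebra, but with the limits $T\to\infty$ and $H\to\frac12$ taken in the opposite order. We know of no proof of \eqref{eq:DRW}, and of no result giving a second derivative of any of (i)--(iv) at any point.

The main goal of this paper is to show that all of (i)--(iv) are real analytic on $(0,1)$. In particular, their Taylor series at $H=\frac12$ exist to all orders and converge to them near that point. We also prove \eqref{eq:DRW}.

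The method of \cite{BDR} differentiates the path in $H$ at the location of its maximum. A second step of this kind would require a derivative of that location. One cannot differentiate a density either, since the laws of $B_H$ for different $H$ are mutually singular. We instead write the probability of staying below a barrier, for a nearby parameter $h$, as an expectation at the parameter $H$ with a weight that is holomorphic in $h$. The weight involves only those places and scales at which the path comes close to the barrier, and we show that their total number has an exponential moment.

Several ingredients are borrowed. The Lamperti transform \cite{Lam62} was applied to Pickands constants by Shao \cite{Sha96}, and expansions of fBm in hat functions go back at least to \cite{CKR93}. For nonlinear shifts of Gaussian measures and their degree see \cite{UZ00}. Shifts localized according to the position of the supremum are familiar from Malliavin calculus \cite{FN95}. The representation of $\mathscr H_H$ as a difference of two expected suprema is in the spirit of \cite{DeH20}.

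The paper is organized as follows. Section~\ref{s:prelim} fixes notation, and Section~\ref{s:main} states the results. In Section~\ref{s:complex} we extend non-crossing probabilities to complex Hurst parameters. The theorems are deduced in Section~\ref{s:proofs}. Appendix~\ref{a:matrices} contains the covariance estimates, and Appendix~\ref{a:calc} the calculation of the derivative at $\frac12$.

\section{Preliminaries}\label{s:prelim}

We fix $H\in(0,1)$ and write $h$ for a variable Hurst parameter. Let
\[
\D_r:=\{h\in\mathbb C:|h-H|<r\},\qquad \vartheta:=\tfrac12\min\{H,1-H\}.
\]
For real $h$, the Lamperti transform $e^{-hy}B_h(e^y)$, $y\in\R$, is stationary. Its covariance at lag $y\ge0$ is
\begin{equation}\label{eq:cov}
\tfrac12e^{-hy}+\tfrac12e^{hy}\big(1-(1-e^{-y})^{2h}\big)=\int_\R e^{i\lambda y}\sigma_h(\lambda)\,\dd\lambda,
\end{equation}
where
\begin{equation}\label{eq:spec}
\sigma_h(\lambda)=\frac{\Gamma(2h+1)\sin(\pi h)}{2\pi}\cdot\frac{\Gamma(-h+i\lambda)\Gamma(-h-i\lambda)}{\Gamma(\frac12+i\lambda)\Gamma(\frac12-i\lambda)}.
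\end{equation}
This known formula follows from the harmonizable representation of $B_h$ and the identity $\int_0^\infty(e^{ix}-1)x^{\zeta-1}\dd x=\Gamma(\zeta)e^{i\pi\zeta/2}$, $-1<\operatorname{Re}\zeta<0$.

We use a time change which is the identity for $h=H$. Put $c_-(h):=H/h$, and let $c_+(h)$ be either $H/h$ or $(1-H)/(1-h)$. The second choice is needed only for $\mathscr M_h(\infty,a)$. Define
\[
\phi_h(x):=\begin{cases}c_-(h)x,&x\le0,\\ c_+(h)x,&x\ge0,\end{cases}
\qquad U_h(x):=e^{-h\phi_h(x)}B_h\big(e^{\phi_h(x)}\big).
\]

Next, fix integers $L,J\ge1$ and let $G_j:=2^{-j}\Z\cap[-L,L]$. A \emph{node} is a pair $\alpha=(j,v)$ with $0\le j\le J$ and $v\in G_j$. We call $j$ its \emph{level}. Throughout, $\alpha=(j,v)$ and $\beta=(l,v')$. Let
\[
e_\alpha(x):=(1-2^j|x-v|)_+,\qquad I_\alpha:=[v-4\cdot2^{-j},\,v+4\cdot2^{-j}].
\]
The hat functions $e_\alpha$ of one level sum to $1$ on $[-L,L]$. The \emph{parent} of $\alpha$, for $j\ge1$, is the node of level $j-1$ at the largest point of $G_{j-1}$ not exceeding $v$. Its interval contains $I_\alpha$. Nodes of level $0$ are called \emph{roots} and are identified with integers.

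A node is \emph{new} if $j=0$ or $v\notin G_{j-1}$. For new nodes define
\[
\mu_\alpha g:=\begin{cases}g(v),&j=0,\\ g(v)-\frac12g(v-2^{-j})-\frac12g(v+2^{-j}),&j\ge1.\end{cases}
\]
Then $\sum_{\alpha\text{ new}}(\mu_\alpha g)e_\alpha$ is the piecewise linear interpolation of $g$ on $G_J$.

We recall three standard facts.
\begin{itemize}
\item[(F1)] Let $w$ be a standard normal vector and $\zeta$ a seminorm with $\zeta(w)\le C|w|$. Then $\p(\zeta>\e\zeta+x)\le e^{-x^2/(2C^2)}$ for $x>0$, and hence $\e e^{\zeta^2/(8C^2)}\le2e^{(\e\zeta)^2/(4C^2)}$. The same tail bound holds for the supremum of a continuous centered Gaussian process on a compact set with variance at most $C^2$ (Borell's inequality); see \cite{Adl90}.
\item[(F2)] (Vitali) A uniformly bounded sequence of holomorphic functions on $\D_r$ that converges on $\D_r\cap\R$ converges locally uniformly on $\D_r$, together with all derivatives.
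\item[(F3)] Let $\Omega\subset\R^n$ be bounded and open with boundary of measure zero, and let $\Psi:\overline\Omega\to\R^n$ be Lipschitz. Then $\int_\Omega g(\Psi)\det D\Psi=\int g(x)\deg(\Psi,\Omega,x)\,\dd x$ for bounded Borel $g$, where $\deg$ is the Brouwer degree; see \cite[Chapter 5]{FG95}.
\end{itemize}

\section{Main results}\label{s:main}

\begin{theorem}\label{thm:MP}
The following functions are real analytic on $(0,1)$:
\begin{itemize}
\item[(i)] $H\mapsto\mathscr M_H(T,a)$, if $a\in\R$ and $0<T<\infty$, or $a>0$ and $T=\infty$;
\item[(ii)] $H\mapsto\mathscr P_H(T,a)$, if $a\in\R$ and $0<T<\infty$, or $a>1$ and $T=\infty$.
\end{itemize}
\end{theorem}

The assumptions on $(T,a)$ are those of \cite[Theorems 1 and 2]{BDR}. The formulas given there are thus the linear coefficients of convergent power series.

\begin{theorem}\label{thm:Pickands}
The function $H\mapsto\mathscr H_H$ is real analytic on $(0,1)$, and its derivative at $H=\frac12$ equals $-2\gamma_{\rm E}$. In particular, \eqref{eq:DRW} holds.
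\end{theorem}

\emph{Outline of the proof.} It suffices to continue the probability $\p(U_h\le b_h\text{ on a grid})$ to a fixed complex disc, with bounds independent of the grid. We realize all the processes $f_h=U_h-b_h$ on the grid as functions of one normal vector. We then shift that vector so that $f_h$, after the shift, vanishes wherever $f_H$ vanished before it. By a degree argument, this property alone gives an exact change of variables formula.

The shift is needed only at the \emph{active} nodes, which are roughly those near which $|f_H|$ drops below $2^{-jH}$. At level $j$, the passage from $H$ to $h$ rescales the process by $2^{-j(h-H)}$. We absorb this factor one level at a time, so that each active node contributes only $O(|h-H|)$ to the logarithm of the weight. Finally, a volume-expanding map shows that the number of active nodes has an exponential moment on the event $\{f_H\le0\}$. \hfill$\Box$

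\medskip
The first corollary settles the interchange of limits discussed in \cite[Remark 1]{BDR}. It is proved in Appendix~\ref{a:calc}.

\begin{corollary}\label{cor:Wills}
For $0<T<\infty$,
\[
\frac{\partial}{\partial H}\mathscr H_H(T)\Big|_{H=1/2}=\int_0^T\frac{e^{-t/4}\log t}{\sqrt{\pi t}}\,\mathscr H_{1/2}(T-t)\,\dd t .
\]
Moreover, both iterated limits of $\dfrac{\mathscr H_H(T)-\mathscr H_{1/2}(T)}{T(H-\frac12)}$, as $T\to\infty$ and $H\to\frac12$, equal $-2\gamma_{\rm E}$.
\end{corollary}

It was long conjectured that $\mathscr H_H=1/\Gamma(\frac1{2H})$. Harper \cite[Corollary 1]{Har17} proved that $\mathscr H_H>1/\Gamma(\frac1{2H})$ for all sufficiently small $H$. By Theorem~\ref{thm:Pickands} and the identity theorem, the formula therefore fails on every interval.

\begin{corollary}\label{cor:Gamma}
For every $H_1<1$, the equality $\mathscr H_H=1/\Gamma(\frac1{2H})$ holds for only finitely many $H\in(0,H_1]$.
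\end{corollary}

\begin{remark}
We do not evaluate the Taylor coefficients beyond the first, and our radius of convergence is not explicit. Nothing is claimed at the endpoints $H=0$ and $H=1$.
\end{remark}

\section{Non-crossing probabilities with a complex Hurst parameter}\label{s:complex}

Let $K$ be a closed interval with endpoints in $\Z\cup\{\pm\infty\}$, or the empty set. Let $K^\sharp$ be the set of integers within distance $4$ of $K$. A \emph{barrier} is a function $b_h(x)$ that is holomorphic in $h\in\D_{r_0}$, real for real $h$, continuous in $x\in\R$, and $C^2$ in $x$ on each $[k,k+1]$, $k\in\Z$. For real $h$ put
\[
p_K(h):=\p\big(U_h(x)\le b_h(x)\text{ for all }x\in K\big).
\]
We say that $(b,K)$ is of \emph{type} $(C_0,\Lambda)$ if there are numbers $B_k\ge1$, $k\in K^\sharp$, and a set $E\subset K^\sharp$ such that
\begin{itemize}
\item[(B1)] $|b_h(x)|+|b_h''(x)|\le B_k$ for $k\in K^\sharp$, $|x-k|\le6$, $x\notin\Z$ and $h\in\D_{r_0}$;
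\item[(B2)] $B_k\le C_0b_H(x)$ for $k\in K^\sharp\setminus E$ and $x\in K$ with $|x-k|\le4$;
\item[(B3)] $\sum_{k\in E}B_k^2\le\Lambda$ and $\sum_{k\in K^\sharp\setminus E}B_k^{-2}\le C_0$.
\end{itemize}
Thus $\Lambda$ measures the part of $K$ where the barrier is low. The type is preserved when $K$ is replaced by a subinterval.

\begin{proposition}\label{prop:main}
For all $r_0,C_0>0$ and $\ep\in(0,1)$ there exists $r>0$, independent of $\Lambda$, with the following property. If $(b,K)$ is of type $(C_0,\Lambda)$, then $p_K$ extends holomorphically to $\D_r$. For $h\in\D_r$ and every interval $K'\subset K$ of the same kind,
\begin{align}
|p_K(h)|&\le e^{\ep(1+\Lambda)}p_K(H)^{1-\ep},\label{eq:b1}\\
|p_K(h)-p_{K'}(h)|&\le2e^{\ep(1+\Lambda)}\,\p\Big(\sup_{K\setminus K'}(U_H-b_H)\ge-1\Big)^{1-\ep}.\label{eq:b2}
\end{align}
\end{proposition}

Until Section~\ref{ss:end} we assume that $K\subset[-L+10,L-10]$, and we put $K_J:=K\cap G_J$. In this section the positive constants $C,c,C_1,\dots$ depend only on $H$, $r_0$ and $C_0$. They never depend on $L$, $J$, $K$ or $\Lambda$.

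\subsection{A multiscale representation}

Let $w=(z,z')$ be a standard normal vector. Here $z$ is indexed by all nodes, and $z'$ by the new nodes. The redundancy gives every hat function its own independent coefficient. The next lemma is proved in Appendix~\ref{a:matrices}.

\begin{lemma}\label{lem:rep}
There are $\kappa>0$ and $0<r_1<\min\{r_0,\vartheta\}$, independent of $L$ and $J$, and matrices $S_h$ with the following properties. They are holomorphic near $\overline{\D}_{r_1}$, real for real $h$, and have operator norm at most $C$. Moreover, put $\rho_\alpha(h):=(S_hz')_\alpha$ for new $\alpha$ and $\rho_\alpha(h):=0$ otherwise. Then for real $h\in\D_{r_1}$ the process
\[
X_h:=\sum_\alpha2^{-jh}\big(\kappa z_\alpha+\rho_\alpha(h)\big)e_\alpha
\]
has the same law on $G_J$ as $U_h$.
\end{lemma}

Put $b_\alpha(h):=2^{jh}\mu_\alpha b_h$ for new $\alpha$ and $b_\alpha(h):=0$ otherwise. Define
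\[
y_\alpha(h):=\kappa z_\alpha+\rho_\alpha(h)-b_\alpha(h),\qquad f_h:=\sum_\alpha2^{-jh}y_\alpha(h)e_\alpha .
\]
Then $f_h=X_h-b_h$ on $G_J$. We write $f_h^{(j)}$ for the sum of the terms of level $j$, and we drop the subscript when $h=H$. Let
\[
A:=\{w:f(t)\le0\text{ for all }t\in K_J\}.
\]

Let $\rho_\alpha^*$ be the root mean square of $|\rho_\alpha(h)|$ over the circle $|h-H|=r_1$, and let $b_\alpha^*$ be the maximum of $|b_\alpha(h)|$ over that circle. By Cauchy's formula, for $|h-H|\le r_1/2$,
\begin{equation}\label{eq:cauchy}
|\rho_\alpha(H)|\le\rho_\alpha^*,\quad|b_\alpha(H)|\le b_\alpha^*,\quad|y_\alpha(h)-y_\alpha(H)|\le C|h-H|(\rho_\alpha^*+b_\alpha^*).
\end{equation}
Each $\rho_\alpha^*$ is a seminorm in $w$. Lemma~\ref{lem:rep} gives $\sum_\alpha(\rho_\alpha^*)^2\le C|w|^2$ and $\e(\rho_\alpha^*)^2\le C$.

Call $\alpha$ \emph{relevant} if $I_\alpha\cap K\ne\emptyset$. In that case $I_\alpha\cap K_J\neq\emptyset$. For relevant $\alpha$, let $\cN_l(\alpha)$ be the set of nodes $(l,v')$ such that $v'$ is within distance $2^{-l}$ of $I_\alpha\cap G_l$. This set is empty if $I_\alpha\cap G_l=\emptyset$. Otherwise it contains every node of level $l$ whose hat function does not vanish identically on $I_\alpha$. It has at most $C2^{(l-j)_+}$ elements. A given $\beta$ belongs to $\cN_l(\alpha)$ for at most $27$ nodes $\alpha$ of each level.

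For a nonnegative array $x=(x_\beta)$ put
\[
[x]_\alpha:=\sum_{l=0}^J2^{-\vartheta|l-j|}\max_{\beta\in\cN_l(\alpha)}x_\beta,
\]
where the maximum over the empty set is $0$. The last property of $\cN_l(\alpha)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:schur}
\sum_\alpha[x]_\alpha^2\le C\sum_\beta x_\beta^2 .
\end{equation}
We measure the local size of the noise and of the barrier by
\[
\xi_\alpha:=[\,|z|+\rho^*]_\alpha,\qquad\xi_\alpha^b:=[b^*]_\alpha .
\]

\subsection{The number of active nodes}

A \emph{forest} is a set of relevant nodes that contains the parent of each of its non-root elements. A forest is \emph{admissible} for $w$ if $\max_{I_k\cap K_J}f\ge-1$ for each of its roots $k$.

\begin{lemma}\label{lem:energy}
There is a random variable $\Xi\ge0$ with $\e e^\Xi\le Ce^\Lambda$ such that, for every $w$ and every forest $\cT$ admissible for $w$,
\[
\sum_{\alpha\in\cT}\xi_\alpha^2\le C(|\cT|+\Xi),\qquad\sum_{\alpha\in\cT}(\xi_\alpha^b)^2\le C(|\cT|+\Xi+\Lambda).
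\]
\end{lemma}

\begin{proof}
By (F1), the maximum of $m$ of the variables $|z_\beta|+\rho_\beta^*$ has $L^2$ norm at most $C\sqrt{\log(2m)}$. Hence $\e\xi_\alpha^2\le C$. For a fixed forest, $(\sum_\cT\xi_\alpha^2)^{1/2}$ is a seminorm, and it is at most $C|w|$ by \eqref{eq:schur}. So (F1) yields
\begin{equation}\label{eq:expT}
\e\exp\Big(c_1\sum_{\cT}\xi_\alpha^2\Big)\le C_1^{|\cT|}.
\end{equation}
On $I_k$ we have $|X_H|\le C\xi_k$. If $k\notin E$ is a root of an admissible forest, then $b_H\le1+C\xi_k$ at some point of $I_k\cap K$. Thus (B2) gives
\begin{equation}\label{eq:root}
B_k^2\le C_2(1+\xi_k^2).
\end{equation}

Put $\theta_k:=1$ for $k\in E$ and $\theta_k:=\exp(-c_1B_k^2/(2C_2))$ otherwise. Define $\Xi$ by a sum over all forests, including the empty one:
\[
e^\Xi:=\sum_\cT(8C_1)^{-|\cT|}\exp\Big(c_1\sum_\cT\xi_\alpha^2\Big)\prod_{k\text{ root of }\cT}\theta_k .
\]
Every node has at most two children, so at most $4^m$ trees of size $m$ have a given root. By \eqref{eq:expT} and (B3),
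\[
\e e^\Xi\le\prod_{k\in K^\sharp}(1+\theta_k)\le C2^{|E|}\le Ce^\Lambda .
\]
For admissible $\cT$, keep only its term in the sum and use \eqref{eq:root}. This gives
\[
c_1\sum_\cT\xi_\alpha^2\le\Xi+|\cT|\log(8C_1)+\frac{c_1}2\sum_\cT(1+\xi_\alpha^2),
\]
which is the first claim.

By (B1), $b_\beta^*\le2^{-l}B_k$ whenever $|v'-k|\le5$. For a descendant $\alpha$ of $k$, only such $\beta$ enter $\xi_\alpha^b$. By \eqref{eq:schur}, the sum of $(\xi_\alpha^b)^2$ over the tree with root $k$ is therefore at most $CB_k^2$. The second claim now follows from (B3), \eqref{eq:root} and the first claim.
\end{proof}

For a parameter $\eta\in(0,\frac12]$ define the $1$-Lipschitz function
\[
d(x):=\min_{t\in K_J}\Big(|x-t|+\big(|f(t)|/\eta\big)^{1/H}\Big),
\]
with $d\equiv\infty$ if $K=\emptyset$. Call $\alpha$ \emph{active} if $d(v)<2^{1-j}$. Let $\cT_*$ be the set of active nodes, and let $N:=|\cT_*|$. For active $\alpha$ there is $t\in K_J$ with
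\begin{equation}\label{eq:active}
|t-v|<2^{1-j},\qquad|f(t)|<\eta_j:=2\eta\,2^{-jH}.
\end{equation}
The parent of an active node is active, because $d$ is $1$-Lipschitz. Hence $\cT_*$ is an admissible forest.

\begin{lemma}\label{lem:count}
There is a choice of $\eta$, depending only on $H,r_0,C_0$, for which
\[
\e\big[\one_A\,e^{c(N+\Xi)}\big]\le Ce^\Lambda .
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eta$. Define $\ep_0\in(0,1)$ by $(1+\ep_0)^9(1+2^{-H})=2$. For relevant $\alpha$, the \emph{step at $\alpha$} is the following map of $w$. Compute
\[
a_\alpha:=\ep_0\Big(\max_{I_\alpha\cap K_J}f+\eta_j\Big)_+ ,
\]
and add $\kappa^{-1}2^{jH}a_\alpha$ to the nine coordinates $z_{(j,v')}$ with $v'\in I_\alpha$. This adds to $f$ a nonnegative function, equal to $a_\alpha$ on $I_\alpha$. The step moves $w$ in a fixed direction, and on each line in that direction it is an increasing piecewise linear map. It is therefore a bi-Lipschitz bijection. Its Jacobian is $1+\ep_0$ where $a_\alpha>0$, and $1$ almost everywhere else.

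We compose all the steps, going through the levels in the order $j=J,J-1,\dots,0$. Each level is done in nine sweeps, one for each residue of $2^jv$ modulo $9$. Let $\cT'$ be the set of nodes with $a_\alpha>0$ at the moment of their step. The composition is a bijection with Jacobian $(1+\ep_0)^{|\cT'|}$. Since $f$ only increases and parents come later, $\cT'$ is a forest.

Now start from $w\in A$. By \eqref{eq:active}, $\cT'\supset\cT_*$. The steps in one sweep use disjoint sets of coordinates, and none of them changes $f$ on the interval of another. So one sweep at level $j$ multiplies $(\max_{K_J}f)_++\eta_j$ by at most $1+\ep_0$. If $\max_{K_J}f\le\eta_{j+1}=2^{-H}\eta_j$ before level $j$, then the choice of $\ep_0$ gives $\max_{K_J}f\le\eta_j$ during and after that level. By induction, $a_\alpha\le2\eta_j$ for all $\alpha$. The total increase of $f$ is thus at most $C\eta$. For small $\eta$, it follows that $\cT'$ is admissible for the starting point $w$.

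Let $\Delta z$ be the total displacement. Each step at a node of $\cT'$ moves nine coordinates by at most $C\eta$, and each coordinate is moved at most nine times. By Lemma~\ref{lem:energy},
\[
|\langle z,\Delta z\rangle|+\tfrac12|\Delta z|^2\le C\eta\sum_{\cT'}(1+\xi_\alpha)\le C_3\eta(|\cT'|+\Xi).
\]
The image of $A$ has Gaussian measure at most $1$, so
\[
\e\Big[\one_A(1+\ep_0)^{|\cT'|}e^{-C_3\eta(|\cT'|+\Xi)}\Big]\le1 .
\]
Put $c_2:=\frac12\log(1+\ep_0)<1$ and take $\eta$ so small that also $C_3\eta\le c_2$. Then $\e[\one_Ae^{c_2N-\Xi}]\le1$. By H\"older's inequality,
\[
\e\big[\one_Ae^{(c_2N+\Xi)/3}\big]\le\big(\e[\one_Ae^{c_2N-\Xi}]\big)^{1/3}\big(\e e^\Xi\big)^{2/3}\le Ce^\Lambda .\qedhere
\]
\end{proof}

From now on $\eta$ is fixed as in Lemma~\ref{lem:count}.

\subsection{The change of variables}

Write $\delta:=h-H$ and $f^{<j}:=\sum_{l<j}f^{(l)}$. Define
\[
Y_\alpha:=2^{jH}f^{<j}(v),\qquad g_\alpha(h):=(1-2^\delta)Y_\alpha+y_\alpha(H)-y_\alpha(h).
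\]
The function $f^{<j}$ equals its own interpolation on $G_j$. Hence
\[
\sum_{v\in G_j}2^{-jh}g_\alpha(h)e_\alpha=2^{-j\delta}f^{<j+1}-2^{-(j-1)\delta}f^{<j}-f_h^{(j)}
\]
on $[-L,L]$, and summing over $j$ gives
\begin{equation}\label{eq:telescope}
f_h+\sum_\alpha2^{-jh}g_\alpha(h)e_\alpha=2^{-J\delta}f .
\end{equation}
We apply this correction only at active nodes. Put
\[
\chi_\alpha:=\min\{1,(2-2^jd(v))_+\},\qquad\psi_\alpha:=\kappa^{-1}\chi_\alpha g_\alpha(h),\qquad M_{\alpha\beta}:=\frac{\partial\psi_\alpha}{\partial z_\beta}.
\]
The functions $\chi_\alpha$ are Lipschitz in $w$ and do not depend on $h$. So for almost every $w$ the weight
\[
\cL_h:=\det(I+M)\exp\Big(-\sum_\alpha z_\alpha\psi_\alpha-\frac12\sum_\alpha\psi_\alpha^2\Big)
\]
is defined, and is holomorphic in $h\in\D_{r_1}$.

\begin{lemma}\label{lem:change}
For real $h$ in a neighborhood of $H$, which may depend on $L,J,K$ and $b$,
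\[
\p(f_h\le0\text{ on }K_J)=\e[\one_A\cL_h].
\]
\end{lemma}

\begin{proof}
Let $\Theta(w):=(z+\psi,z')$. Suppose that $t\in K_J$ and $f(t;w)=0$. If $e_\alpha(t)\neq0$, then $d(v)<2^{-j}$ and so $\chi_\alpha=1$. By \eqref{eq:telescope},
\begin{equation}\label{eq:faces}
f_h(t;\Theta w)=2^{-J\delta}f(t;w)=0 .
\end{equation}

Let $\Upsilon$ be the affine map that adds $\kappa^{-1}2^{Jh}(f(t;w)-f_h(t;w))$ to $z_{(J,t)}$ for each $t\in K_J$. Then $f_h(t;\Upsilon w)=f(t;w)$ on $K_J$. For $h$ close to $H$, the map $\Upsilon$ is invertible with positive determinant, and $\Upsilon A=\{f_h\le0\text{ on }K_J\}$.

Put $\Psi:=\Upsilon^{-1}\circ\Theta$. This map is locally Lipschitz, and its derivative grows at most linearly. Each $g_\alpha(h)$ is affine in $w$ and vanishes for $h=H$. So for $h$ close to $H$ we also have $|\Psi w-w|\le\frac12(1+|w|)$.

By \eqref{eq:faces}, $\Psi$ maps each hyperplane $\{f(t)=0\}$, $t\in K_J$, into itself. So does every map in the linear homotopy from the identity to $\Psi$. The boundary of $A$ lies in the union of these hyperplanes. Let $x$ be a point outside this union, and let $\Omega$ be the intersection of the interior of $A$ with the open ball of radius $R>2|x|+1$ about $0$. The homotopy avoids $x$ on $\partial\Omega$, and therefore $\deg(\Psi,\Omega,x)=\one_A(x)$.

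By (F3), $\int_Ag(\Psi)\det D\Psi=\int_Ag$ for bounded $g$ with compact support. By dominated convergence the same holds for $g=(\varphi\circ\Upsilon)\det D\Upsilon$, where $\varphi$ is the standard normal density. This reads $\int_A\varphi(\Theta)\det D\Theta=\int_{\Upsilon A}\varphi$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:weight}
Almost everywhere on $A$, for all $|\delta|\le r_1/2$,
\[
|\cL_h|\le\exp\big(C|\delta|(N+\Xi+\Lambda)\big).
\]
\end{lemma}

\begin{proof}
For inactive $\alpha$, both $\psi_\alpha$ and the row $\alpha$ of $M$ vanish almost everywhere. We may therefore restrict all indices to $\cT_*$.

\textbf{The size of the shift.} Let $\alpha$ be active, let $t$ be as in \eqref{eq:active}, and put $m_l:=\max_{\beta\in\cN_l(\alpha)}|y_\beta(H)|$. On $I_\alpha$ there are three possibilities for the layer $f^{(l)}$:
\begin{itemize}
\item if $l\ge j$, then $2^{jH}|f^{(l)}|\le2^{-(l-j)H}m_l$;
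\item if $l<j$ and $I_\alpha$ meets $G_l$, then the oscillation of $2^{jH}f^{(l)}$ is at most $C2^{-(j-l)(1-H)}m_l$;
\item if $I_\alpha$ does not meet $G_l$, then $f^{(l)}$ is affine.
\end{itemize}
Also, $\sum_l2^{-\vartheta|l-j|}m_l\le C(\xi_\alpha+\xi_\alpha^b)$ by \eqref{eq:cauchy}.

Suppose first that $I_\alpha\subset K$. Then $v$ and $\bar v:=2t-v$ lie in $I_\alpha\cap K_J$, so $f(v)\le0$ and $f(\bar v)\le0$. Hence
\[
|f(v)|\le|f(v)+f(\bar v)-2f(t)|+2|f(t)|,
\]
and the affine layers cancel in the first term. If $I_\alpha\not\subset K$, then $I_\alpha$ contains an endpoint of $K$, and so it meets every $G_l$. In that case we use $|f(v)|\le|f(v)-f(t)|+|f(t)|$.

In both cases $2^{jH}|f(v)|\le C(1+\xi_\alpha+\xi_\alpha^b)$. Subtracting the layers $l\ge j$ gives the same bound for $|Y_\alpha|$. Together with \eqref{eq:cauchy}, this yields
\begin{equation}\label{eq:g}
|g_\alpha(h)|\le C|\delta|(1+\xi_\alpha+\xi_\alpha^b).
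\end{equation}

\textbf{The determinant.} Let $\alpha$ and $\beta$ be active. Since $y_\alpha(H)-y_\alpha(h)$ does not depend on $z$,
\[
\kappa^{-1}\frac{\partial g_\alpha}{\partial z_\beta}=(1-2^\delta)\,2^{(j-l)H}e_\beta(v)\one_{\{l<j\}} .
\]
Let $\tau\in K_J$ attain the minimum in $d(v)$, and put $\varrho:=(|f(\tau)|/\eta)^{1/H}$. At every point where $d(v)$ is differentiable in $w$,
\[
\Big|\frac{\partial d(v)}{\partial z_\beta}\Big|\le C\varrho^{1-H}2^{-lH}e_\beta(\tau).
\]
We have $\varrho\le d(v)<2^{1-j}$. We also have $\varrho=d(v)-|v-\tau|\le d(\tau)$. If $e_\beta(\tau)\ne0$, it follows that $\varrho\le d(v')+2^{-l}<3\cdot2^{-l}$. Consequently,
\[
\Big|\frac{\partial\chi_\alpha}{\partial z_\beta}\Big|\le Ce_\beta(\tau)\cdot\begin{cases}2^{(j-l)H},&l\le j,\\2^{-(l-j)},&l>j.\end{cases}
\]
Conjugating $M$ by a diagonal matrix does not change $\det(I+M)$. The conjugated entries satisfy
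\[
2^{(l-j)(1+H)/2}|M_{\alpha\beta}|\le C\,2^{-|l-j|(1-H)/2}\big(|\delta|e_\beta(v)+|g_\alpha(h)|e_\beta(\tau)\big).
\]
The hat functions of one level sum to $1$, so the sum of these entries over $\beta$ is at most $C(|\delta|+|g_\alpha(h)|)$. Hadamard's inequality gives
\[
|\det(I+M)|\le\exp\Big(C\sum_{\cT_*}(|\delta|+|g_\alpha(h)|)\Big).
\]
Combining this with \eqref{eq:g} and $|z_\alpha|\le\xi_\alpha$, we obtain
\[
|\cL_h|\le\exp\Big(C|\delta|\sum_{\cT_*}\big(1+\xi_\alpha^2+(\xi_\alpha^b)^2\big)\Big).
\]
An application of Lemma~\ref{lem:energy} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{ss:end}

Let $K$ first be bounded as above, and put $q:=1/\ep$. Take $r\le r_1/2$ so small that $Cqr\le c$, with $C$ from Lemma~\ref{lem:weight} and $c$ from Lemma~\ref{lem:count}. These two lemmas and Jensen's inequality give
\begin{equation}\label{eq:Lq}
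\Big\|\one_A\sup_{h\in\D_r}|\cL_h|\Big\|_{q}\le e^{C'r(1+\Lambda)}\le e^{\ep(1+\Lambda)},
\end{equation}
after decreasing $r$ if necessary. In particular, $p_{K,J}(h):=\e[\one_A\cL_h]$ is holomorphic on $\D_r$.

For real $h$, the vector $(f_h(t))_{t\in K_J}$ is Gaussian. Its mean and covariance are analytic in $h$, and the covariance is nondegenerate because of the coordinates $z_{(J,t)}$. So $\p(f_h\le0\text{ on }K_J)$ is real analytic on $\D_r\cap\R$. By Lemma~\ref{lem:change} and the identity theorem,
\[
p_{K,J}(h)=\p(U_h\le b_h\text{ on }K_J)\qquad\text{for all }h\in\D_r\cap\R .
\]
H\"older's inequality and \eqref{eq:Lq} give \eqref{eq:b1} for $p_{K,J}$.

Let $A'$ and $\cL_h'$ be the set and the weight constructed from $K'$. Consider the open set on which $f(t)<-1$ for all $t\in K_J\setminus K'$. There $\one_A=\one_{A'}$. Moreover $(|f(t)|/\eta)^{1/H}>2$ for those $t$, so the cutoffs $\chi_\alpha$ for $K$ and for $K'$ coincide. Hence $\one_A\cL_h=\one_{A'}\cL'_h$ almost everywhere on this set. H\"older's inequality on its complement gives \eqref{eq:b2} for $p_{K,J}-p_{K',J}$.

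For general $K$, apply the above to $K\cap[-n,n]$ and $K'\cap[-n,n]$ with $J=n$ and $L=n+10$. The grids increase and the paths are continuous, so for real $h$ the probabilities converge to $p_K(h)$ and $p_{K'}(h)$. The proposition follows from (F2). \hfill$\Box$

\section{Proof of Theorem~\ref{thm:MP} and Theorem~\ref{thm:Pickands}}\label{s:proofs}

It suffices to construct holomorphic extensions near the fixed point $H$. We take $r_0$ small. Constants may now depend on $a$ and $T$, but not on the level $u$.

Suppose that $b_H\ge0$ on a set $F\subset\R$, and let $m_k:=\inf_{F\cap[k,k+1]}b_H$, with $\inf\emptyset=\infty$. Since $U_H$ is stationary with unit variance, Borell's inequality gives
\begin{equation}\label{eq:tail}
\p\Big(\sup_F(U_H-b_H)\ge-1\Big)\le C_\ep\sum_{k\in\Z}e^{-(1-\ep)m_k^2/2}.
\end{equation}
The barriers below depend on $u$, and we write $p_K(h;u)$. The extensions are measurable in $u$, because their Taylor coefficients are limits of real difference quotients. An integrable bound that is uniform in $h\in\D_r$ therefore makes their integrals over $u$ holomorphic.

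\subsection{Proof of Theorem~\ref{thm:MP}}

\textbf{Finite horizon.} Take $K=(-\infty,0]$ and $u>0$. Substitute $t=Te^{\phi_h(x)}$ and use self-similarity. The distribution functions at $u$ of the two suprema in \eqref{def:MP} become $p_K(h;u)$, with
\[
b_h(x)=uT^{-h}e^{-Hx}+aT^{1-h}e^{(1-h)Hx/h}\quad\text{and}\quad b_h(x)=\frac{uT^{-h}e^{-Hx}+aT^he^{Hx}}{\sqrt2},
\]
respectively. In both cases the term containing $a$ is bounded for $x\le10$, together with its second derivative. We may thus take $B_k=C(1+ue^{-Hk})$ and $E=\{k\in K^\sharp:ue^{-Hk}\le C'\}$ with $C'$ large. The pair is of type $(C_0,\Lambda_u)$, where $C_0$ does not depend on $u$ and
\begin{equation}\label{eq:Lambda}
\Lambda_u=C\big(1+\log_+(1/u)\big).
\end{equation}
Apply \eqref{eq:b2} with $K'=\emptyset$ and small $\ep$. For large $u$ we have $b_H(x)\ge cue^{-Hx}$ on $K$, so \eqref{eq:tail} applies. We obtain, for $h\in\D_r$,
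\begin{equation}\label{eq:dom}
|1-p_K(h;u)|\le Cu^{-1/2}e^{-cu^2},\qquad u>0 .
\end{equation}
The claim follows from the formulas, each with its own barrier,
\begin{equation}\label{eq:int}
\mathscr M_h(T,a)=\int_0^\infty(1-p_K(h;u))\,\dd u,\qquad\mathscr P_h(T,a)=1+\int_0^\infty e^u(1-p_K(h;u))\,\dd u .
\end{equation}

\textbf{Piterbarg constants.} Take $c_+=c_-$, $K=\R$ and $t=e^{Hx/h}$. The barrier is
\begin{equation}\label{eq:barP}
b_h(x)=\frac{ue^{-Hx}+ae^{Hx}}{\sqrt2},
\end{equation}
which does not depend on $h$. For $u,a>0$ take $B_k=C(1+ue^{-Hk}+e^{Hk})$ and $E=\{k:ue^{-Hk}+e^{Hk}\le1\}$. Then \eqref{eq:Lambda} holds again.

We have $b_H(x)=\sqrt{2au}\cosh(H(x-x_0))$ for some $x_0$. So for $u\ge1$ the right side of \eqref{eq:tail} is at most $C_\ep' e^{-(1-\ep)au}$. Choose $\ep$ so small that also $(1-\ep)^2a>1$. By \eqref{eq:b2}, $|1-p_K(h;u)|$ is at most $Cu^{-1/2}$ for $u\le1$ and at most $Ce^{-(1-\ep)^2au}$ for $u\ge1$. Hence the second integral in \eqref{eq:int} is holomorphic.

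\textbf{Stationary workload.} Take $c_+(h)=(1-H)/(1-h)$ and $K=\R$. Then $\p(B_h(t)\le u(1+t)\text{ for all }t\ge0)=p_K(h;u)$ with
\[
b_h(x)=\begin{cases}u\big(e^{-Hx}+e^{(1-h)Hx/h}\big),&x\le0,\\ u\big(e^{(1-H)x}+e^{-h(1-H)x/(1-h)}\big),&x\ge0.\end{cases}
\]
On each half-line the exponential that depends on $h$ has modulus at most $1$. Put $n_k:=u(e^{-Hk}+e^{(1-H)k})$, and take $B_k=C(1+n_k)$ and $E=\{k:n_k\le1\}$. Then \eqref{eq:Lambda} holds. Since $b_H(x)\ge ue^{2\vartheta|x|}$, so does \eqref{eq:dom}.

By the usual scaling (see e.g. \cite{BDM21}), $\p(\sup_{t\ge0}(B_h(t)-at)\le u)=p_K(h;u^{1-h}a^h)$ for real $h$. Therefore
\[
\mathscr M_h(\infty,a)=\frac{a^{-h/(1-h)}}{1-h}\int_0^\infty u^{h/(1-h)}(1-p_K(h;u))\,\dd u ,
\]
and this is holomorphic by \eqref{eq:dom}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:Pickands}}

Let $Z_h(t):=\sqrt2B_h(t)-t^{2h}$. Under the probability measure with density $e^{Z_h(1)}$, the process $Z_h(1+\cdot)-Z_h(1)$ has the original law of $Z_h$. This follows by computing its mean and covariance; see also \cite{DiY14}. So for $T\ge1$,
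\begin{equation}\label{eq:diff}
\begin{split}
\mathscr H_h(T)-\mathscr H_h(T-1)&=\e\Big[\sup_{[0,T]}e^{Z_h}-\sup_{[1,T]}e^{Z_h}\Big]\\
&=\e\Big(\sup_{[0,1]}e^{Z_h}-\sup_{[1,T]}e^{Z_h}\Big)_+ .
\end{split}
\end{equation}
The last expression is nonincreasing in $T$, so it converges. By Ces\`aro averaging, its limit is $\mathscr H_h$.

For integers $n\ge1$ and real $h$ put
\begin{equation}\label{eq:En}
\ell_n(h):=e^{nH/h},\qquad\mathscr E_n(h):=\mathscr H_h(\ell_n(h))-\mathscr H_h(\ell_n(h)-1).
\end{equation}
Then $\mathscr E_n(h)\to\mathscr H_h$. Use $c_+=c_-$ and the barrier \eqref{eq:barP} with $a=1$, and let $K=(-\infty,n]$ and $K'=[0,n]$. Since $Z_h(0)=0$, the first line of \eqref{eq:diff} gives
\[
\mathscr E_n(h)=\int_0^\infty e^u\big(p_{K'}(h;u)-p_K(h;u)\big)\,\dd u+\int_{-\infty}^0e^up_{K'}(h;u)\,\dd u .
\]
We bound both integrands uniformly in $n$.

For $u>0$ the type is given by \eqref{eq:Lambda}, and $b_H(x)\ge ue^{-Hx}/\sqrt2$ on $K\setminus K'=(-\infty,0)$. For small $\ep$, \eqref{eq:b2} and \eqref{eq:tail} give
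\[
|p_{K'}(h;u)-p_K(h;u)|\le Cu^{-1/2}e^{-cu^2}.
\]

For $u<0$ take $B_k=C(|u|e^{-Hk}+e^{Hk})$ and $E=\{k\in(K')^\sharp:e^{2Hk}\le C'|u|\}$ with $C'$ large. Only $k\ge-4$ occur, so $(b,K')$ is of type $(C_0,C(1+u^2))$. Also $p_{K'}(H;u)\le\p(Z_H(1)\le u)\le Ce^{-u^2/8}$. For small $\ep$, \eqref{eq:b1} shows that $|p_{K'}(h;u)|$ is bounded by a constant.

Thus the functions $\mathscr E_n$ extend holomorphically to one disc $\D_r$ and are uniformly bounded there. By (F2), $h\mapsto\mathscr H_h$ extends holomorphically to $\D_r$, and its derivative at $H$ is $\lim_n\mathscr E_n'(H)$. For $H=\frac12$ this limit equals $-2\gamma_{\rm E}$, as shown in Appendix~\ref{a:calc}. Since $\mathscr H_{1/2}=1$, Taylor's formula gives \eqref{eq:DRW}. \hfill$\Box$

\appendix

\section{Proof of Lemma~\ref{lem:rep}}\label{a:matrices}

Write $s:=\operatorname{Re}h$. We work in a disc around $H$ so small that $\vartheta<s<1-\vartheta$. Put
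\[
\omega_j(\lambda):=\min\Big\{\frac{2^j}{1+|\lambda|},\frac{1+|\lambda|}{2^j}\Big\}^\vartheta .
\]
Then $\sum_{j\ge0}\omega_j(\lambda)\le C$ and $\sum_{n\ge0}\omega_j(n)/(1+n)\le C$. For real $h$, let $\Sigma_h$ be the covariance matrix of $(2^{jh}\mu_\alpha U_h)_{\alpha\text{ new}}$. For new $\alpha$ and arbitrary $\beta$, let $Q_h(\alpha,\beta):=2^{(j-l)h}\mu_\alpha e_\beta$.

\textbf{The matrix $Q_h$.} We have $\mu_\alpha e_\beta=0$ for $l<j$. For $l\ge j$ we have $|\mu_\alpha e_\beta|\le1$, and this entry vanishes unless $v'$ is one of the at most three points used by $\mu_\alpha$. The row and column sums of $|Q_h|$ are therefore bounded, and $\|Q_h\|\le C$. The columns with new $\beta$ form the identity matrix, so $Q_HQ_H^{\mathsf T}\ge I$.

\textbf{The diagonal blocks of $\Sigma_h$.} Split the new nodes into those with $v<0$ and those with $v\ge0$. The corresponding functionals use only points of $(-\infty,0]$ and of $[0,\infty)$, respectively. On each half-line $U_h$ is stationary with spectral density $c_\pm^{-1}\sigma_h(\lambda/c_\pm)$. By \eqref{eq:spec}, this density is holomorphic in $h$ in a disc independent of $\lambda$. By Stirling's formula in a sector, its modulus is at most $C(1+|\lambda|)^{-1-2s}$. We use it to define the two diagonal blocks for complex $h$.

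For a vector $a=(a_\alpha)$ let $a_j$ be its part of level $j$, and let $\nu:=\sum_\alpha a_\alpha2^{jh}\mu_\alpha$, regarded as a measure. By the Cauchy--Schwarz inequality, the blocks have bounded norm provided that
\begin{equation}\label{eq:upper}
\int_\R|\hat\nu(\lambda)|^2(1+|\lambda|)^{-1-2s}\dd\lambda\le C|a|^2 .
\end{equation}
Now $\hat\nu=\sum_j2^{jh}m_jA_j$, where $m_0=1$, $m_j(\lambda)=1-\cos(2^{-j}\lambda)$ for $j\ge1$, and $A_j(\lambda)=\sum_va_{(j,v)}e^{-i\lambda v}$. Hence $|\hat\nu|^2\le C\sum_j4^{js}m_j^2|A_j|^2/\omega_j$. Since $m_j^2\le4\min\{1,(2^{-j}(1+|\lambda|))^4\}$,
\[
4^{js}m_j^2\,\omega_j^{-1}(1+|\lambda|)^{-1-2s}\le C2^{-j}(1+2^{-j}|\lambda|)^{-1-2s+\vartheta}.
\]
The function $A_j$ has period $2^{j+1}\pi$ and mean square $|a_j|^2$. Integrating period by period proves \eqref{eq:upper}.

\textbf{The off-diagonal block of $\Sigma_h$.} By the binomial series, the covariance \eqref{eq:cov} equals $\sum_{n\ge0}k_n(h)e^{-\lambda_n(h)y}$. Here $\lambda_0=h$, $\lambda_n=n-h$ for $n\ge1$, and $|k_n(h)|\le C(1+n)^{-1-2s}$. For $x\le0\le x'$ the lag is $y=c_-|x|+c_+x'$, so each term is a product of a function of $x$ and a function of $x'$. This series defines the block for complex $h$.

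The exponents $\lambda_nc_\pm$ have real part at least $c(1+n)$ and modulus at most $C(1+n)$. For $j\ge1$ it follows that
\[
\big|\mu_\alpha e^{-\lambda_nc_\pm|\cdot|}\big|\le C\min\{1,(1+n)^24^{-j}\}\,e^{-c(1+n)(|v|-2^{-j})}.
\]
So the vector of the numbers $2^{jh}\mu_\alpha e^{-\lambda_nc_\pm|\cdot|}$ of level $j$ has Euclidean norm at most
\[
C2^{js}\min\big\{1,((1+n)2^{-j})^{3/2}\big\}\le C(1+n)^s\omega_j(n).
\]
The same bound clearly holds for $j=0$. The bilinear form of the block at vectors $a,a'$ is therefore bounded by
\[
C\sum_{n\ge0}\frac1{1+n}\Big(\sum_j\omega_j(n)|a_j|\Big)\Big(\sum_l\omega_l(n)|a'_l|\Big)\le C|a||a'|,
\]
by the Cauchy--Schwarz inequality and the two properties of $\omega_j$. We conclude that $\Sigma_h$ is holomorphic with $\|\Sigma_h\|\le C$.

\textbf{A lower bound at $h=H$.} Let $\nu$ be as above, with $h=H$ and real $a$. Then
\[
|Q_H^{\mathsf T}a|^2=\sum_\beta4^{-lH}\langle\nu,e_\beta\rangle^2 .
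\]
The Fourier transform $\hat e$ of $(1-|x|)_+$ is $O((1+|\lambda|)^{-2})$. Parseval's identity for Fourier series, followed by the Cauchy--Schwarz inequality with the summable weights $(1+|\lambda+2\pi m|)^{H-2}$, gives
\begin{align*}
\sum_{v'}\langle\nu,e_{(l,v')}\rangle^2&\le C\int_0^{2\pi}\Big|\sum_{m\in\Z}\hat\nu\big(2^l(\lambda+2\pi m)\big)\hat e(\lambda+2\pi m)\Big|^2\dd\lambda\\
&\le C\int_\R|\hat\nu(\lambda)|^2\,2^{-l}(1+2^{-l}|\lambda|)^{-2-H}\dd\lambda .
\end{align*}
Since $2+H>1+2H$,
\[
\sum_{l\ge0}2^{-l(1+2H)}(1+2^{-l}|\lambda|)^{-2-H}\le C(1+|\lambda|)^{-1-2H}\le C\sigma_H(\lambda).
\]
The process $U_H$ is stationary on all of $\R$ with spectral density $\sigma_H$. Hence $|Q_H^{\mathsf T}a|^2\le Ca^{\mathsf T}\Sigma_Ha$. In other words, $\Sigma_H\ge2\kappa^2Q_HQ_H^{\mathsf T}$ for some $\kappa>0$ independent of $L$ and $J$.

\textbf{The square root.} Put $R_h:=\Sigma_h-\kappa^2Q_hQ_h^{\mathsf T}$. Then $\kappa^2I\le R_H\le C_1I$. Cauchy's estimate gives $\|R_h-R_H\|\le C|h-H|$. So $\|I-R_h/C_1\|\le1-\kappa^2/(2C_1)$ on a disc independent of $L$ and $J$. There the binomial series defines a bounded holomorphic square root $S_h$ of $R_h$, which is real and symmetric for real $h$.

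For real $h$, the vector $(2^{jh}\mu_\alpha X_h)_{\alpha\text{ new}}=\kappa Q_hz+S_hz'$ has covariance $\Sigma_h$. These coefficients determine the values on $G_J$, and the lemma follows. \hfill$\Box$

\section{Calculation of the derivative at $H=\frac12$}\label{a:calc}

Put $V(T):=\mathscr H_{1/2}(T)$ and $k(t):=e^{-t/4}/\sqrt{\pi t}$.

\begin{lemma}\label{lem:der}
Let $T(h)$ be positive and $C^1$ near $\frac12$, with $T:=T(\frac12)$ and $T':=T'(\frac12)$. Then
\[
\frac{\dd}{\dd h}\mathscr H_h(T(h))\Big|_{h=1/2}=\int_0^T\Big(\log t+\frac{T'}{2T}\Big)k(t)V(T-t)\,\dd t .
\]
\end{lemma}

\begin{proof}
We start with the pathwise argument of \cite{BDR}. By \cite[Section 4]{BDR}, the processes $B_h$ can be coupled so that $B_h(t)$ and $\partial_hB_h(t)$ are Gaussian fields, jointly continuous in $(h,t)$. Put
\[
\zeta_h(t):=\sqrt2\,T(h)^hB_h(t)-(T(h)t)^{2h},\qquad t\in[0,1].
\]
Then $F(h):=\mathscr H_h(T(h))=\e\max_{[0,1]}e^{\zeta_h}$. Let $F_n(h)$ be the same expectation with the maximum taken over $\{i/n:0\le i\le n\}$.

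At $h=\frac12$ the maximizers $\tau$ and $\tau_n$ are almost surely unique, and $\tau_n\to\tau$. The maximum of a $C^1$ family is differentiable where the maximizer is unique, and Borell's inequality provides an integrable majorant. Therefore
\[
F'(\tfrac12)=\e\big[e^{\zeta_h(\tau)}\partial_h\zeta_h(\tau)\big]_{h=1/2}=\lim_{n\to\infty}F_n'(\tfrac12).
\]

We compute $F_n'$ by the Gaussian interpolation formula. Let $G(x):=\max_ie^{x_i}$ and $x_i:=\zeta_h(i/n)$. Adding one independent $N(-\frac12,1)$ variable to all the $x_i$ leaves $F_n$ unchanged and makes the vector nondegenerate. So we may differentiate its density and integrate by parts. Using $\e x_i=-\frac12\operatorname{Var}x_i$ and $\sum_j\partial_i\partial_jG=\partial_iG$, we get
\[
F_n'(\tfrac12)=\frac12\sum_{i<j}\varpi_{ij}\,\partial_h\operatorname{Var}(x_j-x_i)\big|_{h=1/2},\qquad\varpi_{ij}:=-\e\,\partial_i\partial_jG(x).
\]
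Here $-\partial_i\partial_jG=e^{x_i}\delta_0(x_j-x_i)\one\{x_i=\max_lx_l\}$ in the sense of distributions. With $\Delta:=T/n$ and $m:=j-i$,
\[
\partial_h\operatorname{Var}(x_j-x_i)\big|_{h=1/2}=4m\Delta\Big(\log(m\Delta)+\frac{T'}{2T}\Big).
\]

Let $S$ be a random walk from $0$ with $N(-\Delta,2\Delta)$ steps, and let $q_i:=\p(S_1,\dots,S_i<0)$, with $q_0=1$. After weighting by $e^{x_i}$, the walks $(x_{i-l}-x_i)_l$ and $(x_{i+l}-x_i)_l$ are independent and evolve as $S$. The density of $S_m$ at $0$ is $\frac12k(m\Delta)$. Given $S_m=0$, exactly one cyclic shift of the $m$ steps keeps the walk negative at times $1,\dots,m-1$; this is Sparre Andersen's argument. So that event has conditional probability $1/m$, and
\[
\varpi_{ij}=q_i\,q_{n-j}\,\frac{k(m\Delta)}{2m}.
\]
The same weighting, applied at the location of the maximum, shows that $\sum_{i=0}^{n-m}q_iq_{n-m-i}=\e\max_{l\le n-m}e^{S_l}$. Consequently,
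\[
F_n'(\tfrac12)=\Delta\sum_{m=1}^n\Big(\log(m\Delta)+\frac{T'}{2T}\Big)k(m\Delta)\,\e\max_{l\le n-m}e^{S_l}.
\]
The last factor is at most $V(T)$, and it tends to $V(T-t)$ when $m\Delta\to t$. The lemma follows by dominated convergence.
\end{proof}

The law of the maximum of Brownian motion with drift gives the classical formula (see e.g. \cite[Section 2]{DRW})
\[
V(T)=(T+2)\Phi\big(\sqrt{T/2}\big)+\sqrt{T/\pi}\,e^{-T/4}=T+2+O(e^{-T/5}),
\]
where $\Phi$ is the standard normal distribution function. Also,
\[
\int_0^\infty k(t)\,\dd t=2,\qquad\int_0^\infty tk(t)\,\dd t=4,
\]
and
\[
\int_0^\infty k(t)\log t\,\dd t=2\Big(\frac{\Gamma'(1/2)}{\Gamma(1/2)}+\log4\Big)=-2\gamma_{\rm E}.
\]
Hence there are constants $c>0$ and $c_0\in\R$ such that, as $T\to\infty$,
\begin{align*}
\mathcal I_1(T)&:=\int_0^Tk(t)\log t\;V(T-t)\,\dd t=-2\gamma_{\rm E}T+c_0+O(e^{-cT}),\\
\mathcal I_2(T)&:=\int_0^Tk(t)V(T-t)\,\dd t=2T+O(e^{-cT}).
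\end{align*}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:Pickands}]
Take $H=\frac12$ in \eqref{eq:En}. Then $\ell:=\ell_n(\frac12)=e^n$ and $\ell_n'(\frac12)=-2ne^n$. By Lemma~\ref{lem:der},
\[
\mathscr E_n'(\tfrac12)=\mathcal I_1(\ell)-\mathcal I_1(\ell-1)-ne^n\Big(\frac{\mathcal I_2(\ell)}\ell-\frac{\mathcal I_2(\ell-1)}{\ell-1}\Big)\longrightarrow-2\gamma_{\rm E}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Wills}]
The formula is Lemma~\ref{lem:der} with $T(h)\equiv T$. If $H\to\frac12$ is taken first, the iterated limit is $\lim_{T\to\infty}\mathcal I_1(T)/T=-2\gamma_{\rm E}$. In the other order, it is the derivative found in Theorem~\ref{thm:Pickands}.
\end{proof}

\end{document}
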